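\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\K}{\mathsf{K}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IQC}{\mathsf{IQC}}
\newcommand{\dec}{\mathsf{e}}
\newcommand{\fst}{\mathsf{fst}\,}
\newcommand{\snd}{\mathsf{snd}\,}
\newcommand{\cs}{\mathsf{case}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\PR}{\mathsf{P}_R}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\lst}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
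\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{A Theory of Constructions without Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreisel proposed to explain the intuitionistic logical constants within a type-free theory of constructions in which the relation `$c$ proves $A$' is decidable. The naive theory is inconsistent. Goodman's repair sorts constructions into levels, with the result that a proof of an implication need no longer act on every proof of its antecedent. We give a consistent theory without levels, and prove Heyting arithmetic and intuitionistic predicate logic sound and complete for it, under Kreisel's clauses. The theory has untyped abstraction, a construction that decides the proof relation, and unrestricted reflection. Its derivations yield proofs subject to one freshness condition: the deciding construction may be used in the derivation, but may not occur in the sequent derived. We also give a recursive model in which the arithmetical sentences that have proofs are exactly the theorems of Heyting arithmetic.
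\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

What would count as a proof that every even number greater than two is a sum of two primes? On a common reading of Heyting's explanation of the logical constants~\cite{Heyting}, it would be a method that takes such a number and delivers the primes. But we have a method already: try the smaller primes in turn. If the conjecture is true, the method works. What we lack is evidence that it works.

Kreisel~\cite{Kreisel62,Kreisel65} therefore gave the explanation a \emph{second clause}. A proof of $A \to B$ is a pair $\pair{c,f}$, where $f$ is a method and $c$ proves the assertion
\[
\text{for any construction $x$, if $x$ proves $A$, then $f \cdot x$ proves $B$.}
\]
Universal statements are treated likewise. The `if' in the assertion does not presuppose the implication being explained, provided that `$x$ proves $A$' is decidable. Kreisel proposed to make all this precise in a \emph{theory of constructions}, from which the laws of intuitionistic logic, and only those, could be recovered. Four principles suggest themselves for such a theory.
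\begin{enumerate}[label=(\arabic*)]
  \item \emph{Abstraction.} Constructions have no types, may be applied to one another, and are closed under $\lambda$-abstraction.
  \item \emph{Decidability.} Some construction decides whether a given construction proves a given assertion.
  \item \emph{Reflection.} An assertion that has a proof holds.
  \item \emph{Internalization.} An assertion derived in the theory has a proof.
\end{enumerate}

Taken without restriction, these principles are inconsistent. This is the Kreisel--Goodman paradox~\cite{Goodman70}. Goodman responded by sorting constructions into levels, and he showed that Heyting arithmetic can be interpreted faithfully in the stratified theory~\cite{Goodman70,Goodman73}. In that interpretation, however, the method $f$ is required to work only on those proofs of $A$ that lie below a certain level. It has been objected that this is no longer the explanation that was to be formalized~\cite{Weinstein,Artemov}.

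Later work has mostly taken other routes. Sundholm~\cite{Sundholm} questions the second clause itself, and Scott~\cite{Scott} and Fletcher~\cite{Fletcher} develop theories of constructions of different designs. Artemov's logic of proofs~\cite{Artemov} gives an unstratified account of the propositional connectives, but its language has no quantifiers over proofs. Fitting~\cite{Fitting} adds such quantifiers, without a type-free theory of functions. Dean and Kurokawa~\cite{DeanKurokawa} return to the original theory. They argue that the paradox comes from the interaction of reflection with internalization, and not from the second clause, and they raise again the prospect of a consistent version. The problem is thus to find a consistent theory, without levels, that keeps (1)--(3) and enough of (4) for Kreisel's clauses to determine exactly intuitionistic logic and arithmetic. We know of no earlier theory that does so.

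This paper gives one, which we call $\K$. It has a constant $\dec$ for the construction promised by~(2). Since (2) says only that \emph{some} construction decides, $\dec$ is treated as an eigenconstant. Any derivation may use $\dec$ and its axioms, but a derivation yields a proof only if $\dec$ does not occur in the sequent derived. Nothing is stratified, and a proof of an implication acts on every proof of its antecedent.

Write $\Pi(A,c)$ for `$c$ proves $A$', defined by Kreisel's clauses. For a sentence $A$ of arithmetic,
\[
\K \text{ derives } \exists c\,\Pi(A,c) \quad\text{iff}\quad \HA \vdash A , \tag{Theorem~\ref{thm:A}}
\]
and the same holds for sentences of pure logic, with intuitionistic predicate logic $\IQC$ in place of Heyting arithmetic $\HA$.

The decidability asserted by $\K$ can be taken literally. The theory has a model $\M$ in which constructions are finite trees, application is partial recursive, and $\Pi(A,c)$ is a recursive relation between $A$ and $c$. For a sentence $A$ of arithmetic,
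\[
\Pi(A,c) \text{ holds in } \M \text{ for some } c \quad\text{iff}\quad \HA \vdash A . \tag{Theorem~\ref{thm:B}}
\]

Both theorems rest on one lemma. We allow constructions to contain \emph{names}, each giving access to an oracle, and no computation can produce a name that it was not given. Given a counterexample to a sequent that does not mention $\dec$, we choose a name that the counterexample does not contain and let its oracle decide the proof relation. This makes the axioms for $\dec$ true and leaves the counterexample intact (Lemma~\ref{lem:fresh}).

The remaining tools are established ones. For Theorem~\ref{thm:A} we use Friedman's translation~\cite{Friedman}, in the spirit of Flagg and Friedman's proof of faithfulness for epistemic arithmetic~\cite{FlaggFriedman}, and Goodman's method of forcing with a finite table of witnesses~\cite{Goodman78,Beeson}. For Theorem~\ref{thm:B} we use a variant of Kleene's slash~\cite{Kleene}.

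Section~\ref{sec:constructions} defines $\K$ and shows that the paradox returns if the freshness condition is removed. Section~\ref{sec:proofs} gives Kreisel's clauses, and Section~\ref{sec:soundness} proves soundness. Section~\ref{sec:names} introduces names and proves the central lemma. Section~\ref{sec:completeness} proves completeness, and Section~\ref{sec:model} constructs the recursive model. Section~\ref{sec:discussion} considers what the freshness condition means and what remains to be done.

We use the following notation.
\begin{itemize}[label=--]
  \item $A, B, C$ are formulae of logic or arithmetic.
  \item $s, r$ are plain terms of $\K$, and $t$ is an arbitrary term.
  \item $\alpha, \beta, \delta$ are notions, $\phi$ is a statement, and $\xi$ is a shape.
  \item $\D$ is a derivation, and $\code{-}$ is the numeral for the code of a syntactic object, in a standard coding.
\end{itemize}

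\section{Constructions}\label{sec:constructions}

A theory that is to explain implication and universal quantification should not contain them. The statements of $\K$ are accordingly built without either, and generality is expressed by free variables. This section gives the terms, the statements, and the axioms, in that order.

The function symbols are the constants $0$ and $\dec$, pairing $\pair{-,-}$, the projections $\mathsf{fst}$ and $\mathsf{snd}$, a four-place symbol $\cs$, the symbols $+$ and $\times$, and the closure symbols described next. \emph{Terms} are built from variables by the function symbols and by \emph{application} $t \cdot t'$. A term is \emph{plain} if it contains no application. Plain terms always denote, whereas an application may fail to terminate. An expression is \emph{$\dec$-free} if $\dec$ does not occur in it.

For each $\dec$-free term $t$ and variable $x$ there is a \emph{closure symbol} $\ell$, with one argument place for each of the variables $\vec z$ of $t$ other than $x$. We write $\lambda x.t$ for the plain term $\ell(\vec z)$. Substitution acts on the arguments $\vec z$ and leaves the symbol $\ell$ alone. Thus we may abstract over a term containing $\dec$ by making $\dec$ an argument, but $\dec$ is never hidden inside a symbol.

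We put $Sx := \pair{0,x}$. The \emph{numerals} are $\bar 0 := 0$ and $\overline{n+1} := S\bar n$, and we write $1$ for $\bar 1$. Lists are given by $\lst{\,} := 0$ and $\lst{s_1,\ldots,s_n} := \pair{s_1,\lst{s_2,\ldots,s_n}}$.

The predicate symbols are $=$ and $\neq$; a unary $\N$, for `is a number'; a ternary $\App$, for the graph of application; for each $n$-ary predicate letter $R$ of pure logic, an $(n+1)$-ary $\PR$, for its proof condition; and the symbols $\pi_\xi$ of Definition~\ref{def:assertion}. The arguments of a predicate are always plain terms. \emph{Statements} are built from atoms, $\top$, and $\bot$ by $\land$, $\lor$, and $\exists$. A \emph{notion} is a statement containing neither $\App$ nor $\exists$. Notions are the decidable conditions of the theory.

The statement $t \Downarrow y$, read `$t$ has the value $y$', is $t = y$ when $t$ is plain. Otherwise it is given by
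\[
\begin{aligned}
F(t_1,\ldots,t_n) \Downarrow y &:= \exists \vec y\,(t_1 \Downarrow y_1 \land \cdots \land t_n \Downarrow y_n \land F(\vec y) = y),\\
t \cdot t' \Downarrow y &:= \exists f\, \exists x\,(t \Downarrow f \land t' \Downarrow x \land \App(f,x,y)).
\end{aligned}
\]
For a notion $\beta$ with a distinguished variable $y$ not occurring in $t$, we put
\[
t \rhd \beta := \exists y\,(t \Downarrow y \land \beta).
\]
This says that $t$ terminates with a value satisfying $\beta$.

What constructions prove, in the first instance, are claims that a computation succeeds on every input of a decidable kind.

\begin{definition}[Assertion; shape]\label{def:assertion}
An \emph{assertion} is an expression
\[
(x)(\alpha \Rightarrow t \rhd \beta),
\]
where $\alpha$ and $\beta$ are notions and the distinguished variable $y$ of $\beta$ occurs neither in $\alpha$ nor in $t$. The variables $x$ and $y$ are bound. The \emph{parameters} $\vec s$ of the assertion are the maximal occurrences of plain terms containing neither $x$ nor $y$, listed from left to right. Its \emph{shape} $\xi$ results from replacing these occurrences by distinct variables $\vec z$. Shapes are identified up to renaming of variables.

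For each shape $\xi$ with $n$ parameters there is an $(n+1)$-ary predicate symbol $\pi_\xi$. We write
\[
r : (x)(\alpha \Rightarrow t \rhd \beta)
\]
for the atom $\pi_\xi(r,\vec s)$, read `$r$ proves the assertion'.
\end{definition}

Notions and shapes are generated simultaneously, so the symbols $\pi_{\xi'}$ occurring in a shape $\xi$ belong to earlier shapes. No shape contains $\dec$. The device of abstracting occurrences, so that substitution does not change the shape, is taken from Gheorghiu and Pym~\cite{GheorghiuPym}. Its effect here is that the colon notation commutes with the substitution of plain terms for free variables.

\begin{example}[Goodman's predicate]\label{ex:goodman}
Let $\gamma$ be the shape of $(x)(\top \Rightarrow f \cdot x \rhd y = 1)$, whose parameters are $f$ and $1$. Then $\pi_\gamma(c,f,1)$ says that $c$ proves that $f$ returns $1$ on every argument. This is the proof predicate of the naive theory of constructions~\cite{Goodman70,DeanKurokawa}. Both $c$ and $f$ range over all constructions.
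\end{example}

\begin{figure}[t]
\hrule\medskip
\[
\begin{array}{l@{\qquad}l}
(\mathrm{Id}) & \vdash x = y \lor x \neq y \qquad x \neq x \vdash \bot\\[1.5mm]
(\mathrm{Pair}) & \vdash \fst\pair{x,y} = x \qquad \vdash \snd\pair{x,y} = y \qquad \vdash \pair{x,y} \neq 0\\[1.5mm]
(\mathrm{Case}) & \vdash \cs(x,x,u,v) = u \qquad x \neq y \vdash \cs(x,y,u,v) = v\\[1.5mm]
(\mathrm{Num}) & \vdash \N(0) \qquad \N(x) \vdash \N(Sx) \land x + 0 = x \land x \times 0 = 0\\
 & \N(x), \N(y) \vdash x + Sy = S(x+y) \land x \times Sy = x \times y + x\\[1.5mm]
(\mathrm{Fun}) & \App(f,x,y), \App(f,x,y') \vdash y = y'\\[1.5mm]
(\mathrm{Abs}) & \App(\lambda x.t, x, y) \vdash t \Downarrow y \qquad t \Downarrow y \vdash \App(\lambda x.t,x,y)\\[1.5mm]
(\mathrm{Dec}) & \vdash \big(P(\vec x) \land \dec \cdot \lst{\code{P},\vec x} \Downarrow 0\big) \lor \dec \cdot \lst{\code{P},\vec x} \Downarrow 1\\
 & P(\vec x),\ \dec \cdot \lst{\code{P},\vec x} \Downarrow 1 \vdash \bot\\[1.5mm]
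(\mathrm{Ref}) & \pi_\xi(v,\vec z),\ \alpha \vdash t \rhd \beta
\end{array}
\]
\medskip
In (Dec), $P$ is any predicate symbol other than $\App$. In (Ref), $\xi$ is any shape $(x)(\alpha \Rightarrow t \rhd \beta)$, with parameters $\vec z$.
\medskip\hrule
\caption{Axioms}\label{fig:axioms}
\end{figure}

\begin{definition}[The theory $\K$]\label{def:K}
A \emph{sequent} $\Gamma \vdash \phi$ has a finite set of statements on the left and a statement on the right. The rules of $\K$ are those of natural deduction for $\top$, $\bot$, $\land$, $\lor$, $\exists$, and $=$, with variables instantiated by plain terms, together with induction:
\[
\frac{\Gamma \vdash \phi(0) \qquad \Gamma, \N(x), \phi(x) \vdash \phi(Sx)}{\Gamma, \N(s) \vdash \phi(s)}
\qquad (x \text{ not free in } \Gamma).
\]
The axioms are those of Figure~\ref{fig:axioms} and the \emph{internalization axioms}, generated inductively as follows. Let $\D$ be a derivation of
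\[
\delta, \alpha \vdash t \rhd \beta ,
\]
where $\delta$, $\alpha$, and $\beta$ are notions and $x$ does not occur in $\delta$. Suppose that $\D$ meets the \emph{freshness condition}: this sequent is $\dec$-free. Then
\[
\delta \vdash c_\D : (x)(\alpha \Rightarrow t \rhd \beta) \tag{Int}
\]
is an axiom. Here $c_\D := \lst{\code{\D}, \vec w, \vec r}$, where $\vec w$ lists the free variables of the sequent other than $x$, and $\vec r$ lists the first arguments of the $\pi$-atoms in $\delta$. The code $\code{\D}$ also records $x$, $\delta$, $\alpha$, $t$, and $\beta$.

A derivation may use any instance of an axiom under a substitution of plain terms.
\end{definition}

We call $c_\D$ a \emph{certificate}. It consists of a derivation together with the objects and proofs to which the derivation is applied. The freshness condition concerns the last sequent of $\D$ only. Above that sequent, $\D$ may use $\dec$, reflection for any shape, and earlier internalization axioms. Once an internalization axiom has been obtained, it may be instantiated by terms that contain $\dec$.

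\begin{example}[The paradox]\label{ex:paradox}
Without the freshness condition, $\K$ would be inconsistent. With $\gamma$ as in Example~\ref{ex:goodman}, put
\[
F(g) := \lambda x.\, g \cdot \pair{g,x},
\qquad
G(u) := \lambda w.\, u \cdot \lst{\code{\pi_\gamma}, \snd w, F(\fst w), 1},
\]
and let $f := F(G(\dec))$. By (Abs) and (Pair), $f \cdot x$ has the same values as $\dec \cdot \lst{\code{\pi_\gamma}, x, f, 1}$.

By (Dec), either $\pi_\gamma(x,f,1)$ and $f \cdot x \Downarrow 0$, or $f \cdot x \Downarrow 1$. In the first case (Ref) gives $f \cdot x \Downarrow 1$ as well. So $\K$ derives $f \cdot x \rhd y = 1$. If this derivation could be internalized, we should have $\pi_\gamma(c,f,1)$ for some $c$. Since $f \cdot c \Downarrow 1$, the second axiom (Dec) would give $\bot$. In $\K$ the step is not available, because $\dec$ occurs in $f$.
\end{example}

\section{Proofs}\label{sec:proofs}

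We interpret two languages. The \emph{arithmetical} formulae are built from equations between terms in $0$, $S$, $+$, and $\times$. The \emph{logical} formulae are built from predicate letters applied to variables, without identity. In the first case the quantifiers range over numbers, and we put $D(x) := \N(x)$. In the second they range over all constructions, and we put $D(x) := \top$. In both cases we allow plain terms of $\K$ to be substituted for free variables.

\begin{definition}[Proof condition]\label{def:Pi}
For a formula $A$ and a plain term $c$, the notion $\Pi(A,c)$ is given by the clauses of Figure~\ref{fig:clauses}. We write $t \rhd A$ for $t \rhd \Pi(A,y)$, where $y$ is new.
\end{definition}

\begin{figure}[t]
\hrule\medskip
\[
\begin{array}{l@{\quad}c@{\quad}l}
\Pi(R(\vec s), c) & := & \PR(c,\vec s)\\[1mm]
\Pi(s = s', c) & := & s = s'\\[1mm]
\Pi(\bot, c) & := & \bot\\[1mm]
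\Pi(A \land B, c) & := & \Pi(A,\fst c) \land \Pi(B,\snd c)\\[1mm]
\Pi(A \lor B, c) & := & (\fst c = 0 \land \Pi(A,\snd c)) \lor (\fst c \neq 0 \land \Pi(B,\snd c))\\[1mm]
\Pi(\exists x A, c) & := & D(\fst c) \land \Pi(A[x \mapsto \fst c], \snd c)\\[1mm]
\Pi(A \to B, c) & := & \fst c : (x)\big(\Pi(A,x) \Rightarrow (\snd c) \cdot x \rhd B\big)\\[1mm]
\Pi(\forall x A, c) & := & \fst c : (x)\big(D(x) \Rightarrow (\snd c) \cdot x \rhd A\big)
\end{array}
\]
\medskip
Bound variables are chosen so as to avoid capture.
\medskip\hrule
\caption{Kreisel's clauses}\label{fig:clauses}
\end{figure}

In the clause for implication, $x$ ranges over all constructions, including $c$ itself and whatever is built from it. The constant $\dec$ appears nowhere in the clauses. They mention the proof relation, but no particular way of deciding it, and this is why the freshness condition will not obstruct soundness.

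Since the colon notation commutes with substitution, an induction on $A$ gives
\begin{equation}\label{eq:subst}
\Pi(A,c)[z \mapsto s] = \Pi(A[z \mapsto s], c[z \mapsto s])
\end{equation}
for plain $s$. Kreisel's requirement that we recognize a proof when we see one takes the following form.

\begin{lemma}[Decidability]\label{lem:decidable}
For each notion $\beta$, and so for each $\Pi(A,c)$, there is a term $t_\beta$ such that $\K$ derives
\[
\vdash (\beta \land t_\beta \Downarrow 0) \lor t_\beta \Downarrow 1
\qquad\text{and}\qquad
\beta,\ t_\beta \Downarrow 1 \vdash \bot .
\]
\end{lemma}
\begin{proof}
By induction on $\beta$. For atoms this is (Dec). For $\top$ and $\bot$ take $0$ and $1$. For $\beta \land \beta'$ take $\cs(t_\beta,0,t_{\beta'},1)$, and for $\beta \lor \beta'$ take $\cs(t_\beta,0,0,t_{\beta'})$. Both sequents follow by cases on the values of $t_\beta$ and $t_{\beta'}$, which are unique by (Fun).
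\end{proof}

\section{Soundness}\label{sec:soundness}

We take $\IQC$ and $\HA$ in natural deduction, with the axioms of arithmetic and induction stated as rules.

\begin{theorem}[Soundness]\label{thm:soundness}
Suppose that $A$ is derivable from $B_1, \ldots, B_n$ in $\IQC$ or in $\HA$, and let $z_1, \ldots, z_m$ include the free variables of these formulae. For new variables $u_1, \ldots, u_n$, put
\[
\delta := D(z_1) \land \cdots \land D(z_m) \land \Pi(B_1,u_1) \land \cdots \land \Pi(B_n,u_n).
\]
Then $\K$ derives $\delta \vdash t \rhd A$ for some $\dec$-free term $t$.
\end{theorem}

The proof extracts a program from the derivation in the familiar way. The one addition is that each abstraction is paired with a certificate, which records the verification of that abstraction.

\begin{proof}
By induction on the derivation, using~\eqref{eq:subst} throughout. We begin with three observations.

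First, $D(s)$ follows from $D(z_1), \ldots, D(z_m)$ for every term $s$ of the interpreted language in these variables. For arithmetic this is by (Num) and induction. A variable $z_i$ that occurs in a premiss but not in the final sequent is removed by substituting $0$ for it.

Second, suppose that $\delta \vdash t \rhd B$ and $\delta, \Pi(B,w) \vdash t' \rhd A$, where $w$ is new. Then $\delta \vdash (\lambda w.t') \cdot t \rhd A$, by (Abs). So for each premiss $B$ that involves no discharge and no eigenvariable, we may assume that we have a variable $w$ with $\Pi(B,w)$. We write $w$ and $w'$ for these variables, in the order of the premisses.

Third, we can branch without evaluating both branches. With $o$ a new variable, put
\[
\ite{s = 0}{t}{t'} \;:=\; \cs(s, 0, \lambda o.t, \lambda o.t') \cdot 0 .
\]

The cases are now as follows.
\begin{itemize}[label=--]
  \item \emph{Assumptions and absurdity.} Take $u_i$ and $0$, respectively.
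  \item \emph{Conjunction.} For the introduction take $\pair{w,w'}$, and for the eliminations take $\fst w$ and $\snd w$.
  \item \emph{Disjunction.} For the introductions take $\pair{0,w}$ and $\pair{1,w}$. For the elimination, let the minor premisses have terms $t$ and $t'$, with $u$ the variable for the discharged assumption. Take
  \[
  \ite{\fst w = 0}{t[u \mapsto \snd w]}{t'[u \mapsto \snd w]} .
  \]
  \item \emph{Existence.} For the introduction with witness $s$ take $\pair{s,w}$. For the elimination, with eigenvariable $x$, take $t[x \mapsto \fst w, u \mapsto \snd w]$.
  \item \emph{Elimination of $\to$ and $\forall$.} Take $(\snd w) \cdot w'$ for modus ponens, and $(\snd w) \cdot s$ for instantiation at $s$. These terms terminate with values of the required kind by (Ref).
  \item \emph{Introduction of $\to$ and $\forall$.} The induction hypothesis gives $\delta, \alpha \vdash t \rhd C$, where $x$ does not occur in $\delta$. Here $\alpha$ is $\Pi(B,x)$ if the conclusion is $B \to C$, and $D(x)$ if it is $\forall x C$. By (Abs) there is a derivation $\D$ of
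  \[
  \delta, \alpha \vdash (\lambda x.t) \cdot x \rhd C .
  \]
  This sequent is $\dec$-free, so (Int) gives $\delta \vdash c_\D : (x)(\alpha \Rightarrow (\lambda x.t) \cdot x \rhd C)$. The term $\lambda x.t$ is one of the parameters of this assertion. By (Pair) and the rules for $=$, the plain term $\pair{c_\D, \lambda x.t}$ therefore satisfies the proof condition of the conclusion.
  \item \emph{Equality and the basic rules of arithmetic.} For the replacement of equals, keep the given proof. The other rules conclude an equation or $\bot$, which follows by (Id), (Pair), and (Num). Take $0$.
  \item \emph{Induction.} We have $\Pi(A(0),w)$, and $\delta, \N(x), \Pi(A(x),u) \vdash t \rhd A(Sx)$. Let $k$ be new, write $k^-$ for $\snd(\snd k)$, and put
  \[
  g := \lambda k.\ \ite{\snd k = 0}{w}{(\lambda u.\, t[x \mapsto k^-]) \cdot \big((\fst k) \cdot \pair{\fst k, k^-}\big)} .
  \]
  Then $g \cdot \pair{g,0} \Downarrow w$. Moreover, if $g \cdot \pair{g,x} \Downarrow u$ and $t \Downarrow y$, then $g \cdot \pair{g,Sx} \Downarrow y$. The induction rule of $\K$ gives $g \cdot \pair{g,s} \rhd A(s)$ whenever $\N(s)$. \qedhere
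\end{itemize}
\end{proof}

\section{Names}\label{sec:names}

We have not yet shown that $\K$ is consistent. The difficulty is a circle. Which assertions have proofs depends on how constructions behave, and the behaviour of $\dec$ depends on which assertions have proofs. This section breaks the circle by requiring an assertion to hold however the oracles behave. One oracle can then be set, afterwards, to decide the proof relation.

Fix denumerably many \emph{names}. Let $U$ be the set of finite binary trees each of whose leaves is $0$ or a name. A tree is \emph{pure} if it contains no name. We interpret $0$, pairing, $\cs$, $=$, and $\neq$ in the evident way, and $\N$ by the set of numerals. The projections return $0$ on a leaf. The operations $+$ and $\times$ are the usual ones on numerals, and return $0$ elsewhere.

A \emph{program} is a while-program whose registers hold trees, as in Jones~\cite{Jones}. It may write $0$, form pairs, take projections, and test for equality. It may also make calls of two kinds.
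\begin{itemize}[label=--]
  \item A \emph{name call} submits a name $a$ and a tree $u$, both held in registers, and receives a bit $h(a,u) \in \{0,1\}$.
  \item A \emph{witness call} submits a tree $u$ and receives a numeral $W(u)$.
\end{itemize}
The oracles $h$ and $W$ are partial functions, and a call that has no answer does not return. Witness calls will be needed only in Section~\ref{sec:completeness}. There is a universal program, the same for all oracles.

Let $\App^{W,h}(f,x,y)$ hold when $f$ is of the form $\pair{\bar n, z}$ and the $n$-th program, run on $\pair{z,x}$ with oracles $W$ and $h$, halts with output $y$. Interpret $\lambda x.t$, with arguments $\vec z$, as $\pair{\bar n, \lst{\vec z}}$, where the $n$-th program evaluates $t$ from the inside out and uses the universal program for application. Such programs are obtained effectively, by recursion on the generation of terms.

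For any oracles, this interpretation satisfies (Id), (Pair), (Case), (Num), (Fun), (Abs), and induction. The values of $\dec$-free plain terms do not depend on the oracles. For an $\dec$-free term $t$ and an assignment of trees to its variables, we have two further facts.
\begin{enumerate}[label=(F\arabic*)]
  \item\label{F1} If $t \Downarrow y$ holds for some oracles, then it holds for some finite parts of them, and for all extensions of those parts.
  \item\label{F2} If the name $a$ occurs in none of the assigned trees, then $a$ appears in no register during the evaluation of $t$. In particular, the evaluation does not depend on $h(a,-)$.
\end{enumerate}
The second holds because no instruction creates a name and both oracles return pure trees.

It remains to interpret the proof predicates.

\begin{definition}[Frame]\label{def:frame}
A \emph{frame} $\F$ consists of relations on $U$ interpreting the symbols $\PR$ and $\pi_\xi$, together with a set $\W$ of \emph{conditions}. Conditions are finite partial functions from $U$ to numerals, and the empty function is a condition.
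\end{definition}

An $\dec$-free notion has a truth value in a frame, under an assignment, without reference to any oracle. The same therefore goes for an internalization axiom, which we call \emph{true} in the frame if it holds under every assignment.

Fix a primitive recursive enumeration, without repetitions, of the pairs of a name and a tree. A \emph{table of length $n$} assigns bits to the first $n$ pairs.

\begin{definition}[Securing; reflective frame]\label{def:secure}
Let $t$ and $\beta$ be $\dec$-free, and fix a frame and an assignment. Then $t$ \emph{secures} $\beta$ if, for every condition $p$, there are a condition $q \supseteq p$ and a number $n$ such that
\[
t \rhd \beta \text{ holds with } \App^{q,\sigma}, \text{ for every table } \sigma \text{ of length } n .
\]
The frame is \emph{reflective} if, for every shape $\xi = (x)(\alpha \Rightarrow t \rhd \beta)$, the term $t$ secures $\beta$ under every assignment that satisfies $\pi_\xi(v,\vec z)$ and $\alpha$.
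\end{definition}

The two oracles play opposite roles. We may choose further answers to witness calls, so long as we stay within $\W$. The answers to name calls are not ours to choose, and the computation must succeed for all of them.

\begin{lemma}[Fresh name]\label{lem:fresh}
Let $\F$ be a reflective frame, and let $\D$ be a derivation whose internalization axioms are true in $\F$. Let $\delta$ and $\beta$ be $\dec$-free notions, and let $t$ be an $\dec$-free term. Fix an assignment satisfying $\delta$.
\begin{enumerate}[label=(\roman*)]
  \item If $\D$ derives $\delta \vdash \exists y\,\beta$, then $\exists y\,\beta$ holds in $\F$.
  \item If $\D$ derives $\delta \vdash t \rhd \beta$, then $t$ secures $\beta$.
\end{enumerate}
\end{lemma}

The proof expands the frame to a model of the axioms used in $\D$. We first fix $W$ so that reflection holds for every total $h$. The oracle $h$ is then free to serve two purposes, at different names: to make $t$ fail, if it can be made to fail, and to interpret $\dec$.

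\begin{proof}
Fix a condition $p$. Enumerate the tuples $(\xi,v,\vec z,x)$ in which $\xi = (x)(\alpha' \Rightarrow t' \rhd \beta')$ is one of the finitely many shapes for which $\D$ uses (Ref), and the other entries are trees. Define conditions $p = p_0 \subseteq p_1 \subseteq \cdots$ as follows. If the $i$-th tuple satisfies $\pi_\xi(v,\vec z)$ and $\alpha'$, then $t'$ secures $\beta'$. Take the least pair $(q,n)$ that Definition~\ref{def:secure} provides for $p_i$, and put $p_{i+1} := q$. Otherwise put $p_{i+1} := p_i$. Let $W$ be the union of the $p_i$.

Every total $h$ extends a table of each length. So by~\ref{F1}, the axioms (Ref) used in $\D$ hold with $\App^{W,h}$, for every total $h$.

Given a total $h$ and a name $a$, let $h_a$ agree with $h$ at all names other than $a$. Put $h_a(a,u) := 0$ if $u$ is $\lst{\code{P},\vec x}$ for a predicate $P \neq \App$ occurring in $\D$ and $P(\vec x)$ holds, and put $h_a(a,u) := 1$ otherwise. Let $\F[h,a]$ be the expansion of $\F$ in which $\App$ is $\App^{W,h_a}$ and $\dec$ is $\pair{\bar m, a}$, where the $m$-th program, on input $\pair{a,u}$, returns the answer to the name call $(a,u)$.

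The axioms (Dec) used in $\D$ hold in $\F[h,a]$ by the definition of $h_a$. The axioms (Ref) hold because $h_a$ is total. The internalization axioms hold by hypothesis, under every assignment, and so their instances containing $\dec$ hold too. The other axioms and the rules hold for any oracles. Hence the last sequent of $\D$ holds in $\F[h,a]$, for every total $h$ and every $a$. This proves~(i).

For (ii), call a table $\sigma$ \emph{bad} if there is no $i$ such that $t \rhd \beta$ holds with $\App^{p_i,\sigma}$. By~\ref{F1}, an initial segment of a bad table is bad. Suppose that there are bad tables of every length. By K\"onig's lemma there is a total $h$ all of whose initial segments are bad, and we take the leftmost. By~\ref{F1}, $t \rhd \beta$ fails with $\App^{W,h}$.

Now choose a name $a$ that occurs in none of the trees assigned to the variables of $t$. By~\ref{F2}, the evaluation of $t$ is the same with $h_a$ as with $h$. The truth of $\beta$ does not depend on the oracles. So $t \rhd \beta$ fails in $\F[h,a]$, while $\delta$ holds there. This contradicts what was shown above.

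There is therefore an $n$ such that no table of length $n$ is bad. Since these tables are finite in number, a single $p_i$ serves for them all. As $p$ was arbitrary, $t$ secures $\beta$.
\end{proof}

The freshness condition is used in the passage from $h$ to $h_a$. If $t$ contained $\dec$, it would have access to the very name whose oracle is being changed.

\section{Completeness}\label{sec:completeness}

We now show that $\K$ supplies proofs for no more than it should.

\begin{theorem}[Completeness]\label{thm:A}
For an arithmetical sentence $A$, the theory $\K$ derives $\vdash \exists c\,\Pi(A,c)$ iff $\HA \vdash A$. For a logical sentence $A$, it derives $\vdash \exists c\,\Pi(A,c)$ iff $\IQC \vdash A$.
\end{theorem}

\emph{Idea.} We define a frame inside $\HA$, and argue in three steps.
\begin{enumerate}[label=(\arabic*)]
  \item \emph{Transfer.} Although the proof of Lemma~\ref{lem:fresh} is classical, $\HA$ proves its conclusions for this frame.
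  \item \emph{Truth.} In the frame, a subformula of $A$ has a proof only if it is true.
  \item \emph{Completeness.} If $\K$ derives that $A$ has a proof, then by (1) $\HA$ proves that $A$ has a proof in the frame, and by (2) it proves $A$.
\end{enumerate}

The logical case will be reduced to arithmetic. A \emph{reading} assigns to each $n$-ary predicate letter an arithmetical formula in $n$ variables, and so turns each logical formula $B$ into an arithmetical formula $B^\circ$. For arithmetical $B$ we put $B^\circ := B$. We use de Jongh's theorem for predicate logic, in the form proved by Leivant~\cite{Leivant}; see also van Oosten~\cite{vanOosten}.

\begin{theorem}[de Jongh, Leivant]\label{thm:dejongh}
If $A$ is a logical sentence and $\HA \vdash A^\circ$ for every reading, then $\IQC \vdash A$.
\end{theorem}

For the rest of the section, fix a sentence $A$ and a reading. We equip $\HA$ with symbols for the primitive recursive functions, which is a conservative extension, and code trees, programs, and finite functions by numbers. For a tree $x$, let $|x|$ be $n$ if $x$ is the numeral $\bar n$, and $0$ if $x$ is not a numeral.

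\begin{definition}[Arithmetical frame]\label{def:FA}
The frame $\F_A$ is given by the following formulae of $\HA$.
\begin{itemize}[label=--]
  \item $\PR(c,\vec x)$ is $R^\circ(|\vec x|)$.
  \item A finite function is a condition if each of its entries sends some $\lst{\code{B},\vec z}$ to some $\bar n$, where $B$ is a subformula of $A$, the trees $\vec z$ correspond to its free variables, and one of the following holds:
  \begin{itemize}[label=$\cdot$]
    \item $B$ is $B_0 \lor B_1$, $n \leq 1$, and $B_n^\circ(|\vec z|)$;
    \item $B$ is $\exists x C$, and $C^\circ(n,|\vec z|)$.
  \end{itemize}
  \item For $\xi = (x)(\alpha \Rightarrow t \rhd \beta)$, the formula $\pi_\xi(v,\vec z)$ says: for every tree $x$, if $\alpha$, then $t$ secures $\beta$.
\end{itemize}
\end{definition}

The second clause is a single formula, because $A$ has finitely many subformulae. The third is a recursion, outside $\HA$, on the generation of shapes. By that clause, $\HA$ proves each instance of the reflectivity of $\F_A$. It need not prove that the relations of $\F_A$ are decidable, and this is why the first step needs an argument.

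The two lemmas are as follows. Their proofs come after that of the theorem.

\begin{lemma}[Transfer]\label{lem:transfer}
$\HA$ proves of each internalization axiom that it is true in $\F_A$. If $\beta$ is an $\dec$-free notion and $\K$ derives $\vdash \exists y\,\beta$, then $\HA$ proves that $\exists y\,\beta$ holds in $\F_A$.
\end{lemma}

\begin{lemma}[Truth]\label{lem:truth}
For each subformula $B$ of $A$ there is a program $m_B$, making no name calls, such that $\HA$ proves the following of $\F_A$, for all values $\vec z$ in $D$ of the free variables of $B$.
\begin{enumerate}[label=(\alph*)]
  \item If $\Pi(B,c)$ for some $c$, then $B^\circ(|\vec z|)$.
  \item If $B^\circ(|\vec z|)$, then every condition extends to a condition with which $m_B$, on input $\lst{\vec z}$, halts with an output $c$ such that $\Pi(B,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
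The directions from right to left follow from Theorem~\ref{thm:soundness}. Suppose that $\K$ derives $\vdash \exists c\,\Pi(A,c)$. By Lemma~\ref{lem:transfer}, $\HA$ proves that this holds in $\F_A$, and by Lemma~\ref{lem:truth}(a) it proves $A^\circ$. If $A$ is arithmetical, this is $A$. If $A$ is logical, then since the reading was arbitrary, Theorem~\ref{thm:dejongh} gives $\IQC \vdash A$.
\end{proof}

For the transfer lemma we need a conservation result. Let $\HA(\vec X)$ and $\PA(\vec X)$ be intuitionistic and classical arithmetic with additional predicate letters $\vec X$, which may occur in induction. Call a formula \emph{positive} if it is built from primitive recursive relations and the letters $\vec X$ by $\land$, $\lor$, $\exists$, and bounded universal quantification. Call a sentence a \emph{positive implication} if it has the form $\forall \vec x(\chi \to \psi)$ with $\chi$ and $\psi$ positive. The following is a standard application of Friedman's translation~\cite{Friedman}.

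\begin{lemma}[Conservation]\label{lem:conservation}
Let $T$ be a set of positive implications. Every positive implication provable in $\PA(\vec X) + T$ is provable in $\HA(\vec X) + T$.
\end{lemma}
\begin{proof}
By introducing constants for its variables and adding its antecedent to $T$, we may assume that the sentence to be proved is a positive sentence $E$. Put $J\chi := (\chi \to E) \to E$. Let $\chi^E$ result from $\chi$ by prefixing $J$ to each atom, including $\bot$, and to each disjunction and existential formula. This translation turns classical derivations into intuitionistic ones, and the translations of the axioms of $\PA(\vec X)$ are provable in $\HA(\vec X)$.

For positive $\chi$, the theory $\HA(\vec X)$ proves $\chi^E \leftrightarrow J\chi$, by induction on $\chi$. The case of a bounded quantifier uses $(\forall i < n)J\chi \to J(\forall i < n)\chi$, which is proved by induction on $n$. Since $\chi \to \psi$ implies $J\chi \to J\psi$, each member of $T$ implies its own translation. So $\HA(\vec X) + T$ proves $E^E$, hence $JE$, and hence $E$.
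\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Fix a derivation $\D$ of one of the two kinds considered in Lemma~\ref{lem:fresh}. Let $\vec X$ consist of a letter for $\W$ and letters for the finitely many symbols $\PR$ and $\pi_\xi$ occurring in $\D$. Let $T$ say that the members of $\W$ are finite functions into the numerals, that the empty function is among them, that the frame is reflective at the shapes for which $\D$ uses (Ref), and that the internalization axioms used in $\D$ are true.

The proof of Lemma~\ref{lem:fresh} for $\D$ can be carried out in $\PA(\vec X) + T$. The sequence $(p_i)$ is defined by recursion, taking least witnesses. The oracle $W$, the tree of bad tables, its leftmost path, and $h_a$ are then arithmetically definable from $\vec X$. So $\F[h,a]$ is a definable structure. The soundness of the fixed derivation $\D$ in it is verified one step at a time, each use of the induction rule becoming an instance of induction in $\PA(\vec X)$.

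The members of $T$ are positive implications, and so is the conclusion of Lemma~\ref{lem:fresh}. Indeed, notions become positive formulae, and $\App^{q,\sigma}$ is $\Sigma_1$ for finite $q$ and $\sigma$. The quantifier over tables of length $n$ is bounded. The initial quantifier over conditions $p$ in Definition~\ref{def:secure} can be moved to the front, with `$p \in \W$' joining the antecedent. By Lemma~\ref{lem:conservation}, the conclusion is provable in $\HA(\vec X) + T$.

Now substitute the formulae of Definition~\ref{def:FA} for the letters $\vec X$. We obtain the following.
\begin{itemize}
  \item[$(*)$] If $\HA$ proves that the internalization axioms used in $\D$ are true in $\F_A$, then it proves the conclusion of Lemma~\ref{lem:fresh} for $\D$ and $\F_A$.
\end{itemize}

We prove the first claim by induction on the generation of internalization axioms. Let the axiom come from a derivation $\D$ of $\delta,\alpha \vdash t \rhd \beta$. The axioms used in $\D$ were generated earlier. So by $(*)$, applied to the notion $\delta \land \alpha$, the theory $\HA$ proves that $t$ secures $\beta$ whenever $\delta$ and $\alpha$ hold. Since $x$ does not occur in $\delta$, it proves that $\delta$ implies: for every $x$, if $\alpha$, then $t$ secures $\beta$. The assertion is its shape with the parameters put back, so this is the interpretation of the axiom in $\F_A$.

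The second claim now follows from $(*)$ and Lemma~\ref{lem:fresh}(i).
\end{proof}

The truth lemma is the argument of Goodman~\cite{Goodman78} and Beeson~\cite{Beeson}, adapted to proof conditions. A true formula is given a proof by a program that asks the witness oracle whenever it has a choice to make.

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
By induction on $B$, reasoning in $\HA$. We omit the arguments $\vec z$.
\begin{itemize}[label=--]
  \item \emph{$B$ is atomic or $\bot$.} Then $\Pi(B,c)$ is equivalent to $B^\circ$. For equations this is because $+$ and $\times$ have their usual meanings on numerals. Let $m_B$ return $0$.
  \item $B = B_0 \land B_1$. Part (a) follows from the induction hypothesis. Let $m_B$ run $m_{B_0}$ and $m_{B_1}$ and pair the results. For (b), extend the condition twice and use~\ref{F1}.
  \item $B = B_0 \lor B_1$ \emph{or} $B = \exists x C$. Part (a) follows from the induction hypothesis. Let $m_B$ submit $\lst{\code{B},\vec z}$ to the witness oracle and receive $\bar n$. It then runs $m_{B_n}$, or $m_C$ with $\bar n$ for $x$, and returns the pair of $\bar n$ and the result.

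  For (b), suppose $B^\circ$ and let $p$ be a condition. It is decidable whether $p$ answers the call. If it does not, we use $B^\circ$ to add a correct answer. In either case we have a condition that answers the call, and by Definition~\ref{def:FA} the answer selects a true disjunct or instance. The induction hypothesis supplies the further extension required.
  \item $B = B_0 \to B_1$. For (a), suppose $\Pi(B,c)$ and $B_0^\circ$. By (b) for $B_0$, applied to the empty condition, some $x$ satisfies $\Pi(B_0,x)$. Hence $(\snd c) \cdot x$ secures $\Pi(B_1,y)$. Applying this to the empty condition, and taking any table of the length provided, we find a $y$ with $\Pi(B_1,y)$. So $B_1^\circ$, by (a) for $B_1$.

  Let $m_B$ return $\pair{0,f}$, where $f$ is a construction that ignores its argument and runs $m_{B_1}$. For (b), suppose $B^\circ$. If $\Pi(B_0,x)$, then $B_0^\circ$ by (a), and so $B_1^\circ$. By (b) for $B_1$, the term $f \cdot x$ secures $\Pi(B_1,y)$, with tables of length $0$. Thus $\Pi(B,\pair{0,f})$.
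  \item $B = \forall x C$. For (a), suppose $\Pi(B,c)$ and let $n$ be a number. Then $(\snd c) \cdot \bar n$ secures the proof condition of $C$ at $\bar n$, and $C^\circ(n)$ follows as before. Let $m_B$ return $\pair{0,f}$, where $f$ runs $m_C$ with its argument for $x$. If $B^\circ$, then $C^\circ(|x|)$ for every $x$ in $D$, and (b) for $C$ gives $\Pi(B,\pair{0,f})$. \qedhere
\end{itemize}
\end{proof}

\section{A Recursive Model}\label{sec:model}

In the frame $\F_A$, whether $v$ proves an assertion does not depend on $v$, and the question is decided only by an oracle. That is enough for completeness, but it is not what Kreisel had in mind. This section shows that proofs may be taken to be the certificates themselves.

\begin{theorem}[Recursive model]\label{thm:B}
The theory $\K$ has a model $\M$ on the pure trees in which the function symbols are recursive, application is partial recursive, and notions are uniformly decidable. An arithmetical sentence $A$ satisfies $\Pi(A,c)$ in $\M$ for some $c$ iff $\HA \vdash A$.
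\end{theorem}

\begin{definition}[Certificate frame]\label{def:cert}
In the frame $\F_0$, the only condition is the empty function, and the relations $\PR$ are empty. The relation $\pi_\xi(v,\vec z)$ holds iff there are an internalization axiom $\delta \vdash \pi_\xi(c_\D,\vec s)$ and an assignment under which $c_\D$ has the value $v$, the terms $\vec s$ have the values $\vec z$, and $\delta$ holds.
\end{definition}

This is a recursion on the size of $v$, since the first arguments of the $\pi$-atoms in $\delta$ are listed in $c_\D$ and so denote proper subtrees of $v$. It is also a decision procedure. From $v$ we read off $\D$ and the assignment, check that $\D$ is a derivation of the required kind, evaluate the plain terms, and decide $\delta$ recursively.

The internalization axioms are true in $\F_0$ by definition. What must be shown is that certificates can be relied on. This cannot be done by a direct induction on certificates, because the derivation recorded in one certificate may use reflection for all of them.

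\begin{lemma}[Certificates]\label{lem:cert}
The frame $\F_0$ is reflective.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\M$ be the restriction of $\F_0$ to pure trees, with $\App$ interpreted using the empty oracles. The pure trees are closed under the function symbols other than $\dec$, and under application. Programs compute every partial recursive function on pure trees~\cite{Jones}. So some pure tree decides all the predicates other than $\App$, in the manner required by (Dec), and we let $\dec$ denote it.

The internalization axioms hold in $\M$ because they are true in $\F_0$. For (Ref), suppose that $\pi_\xi(v,\vec z)$ and $\alpha$ hold under an assignment of pure trees. By Lemma~\ref{lem:cert}, $t \rhd \beta$ holds with $\App^{\emptyset,\sigma}$ for some table $\sigma$. By~\ref{F2}, the evaluation involves pure trees only and never consults $\sigma$. So $t \rhd \beta$ holds in $\M$. The remaining axioms and induction hold as in Section~\ref{sec:names}. Thus $\M$ is a model of $\K$.

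If $\HA \vdash A$, then $A$ has a proof in $\M$ by Theorem~\ref{thm:soundness}. For the converse, form $\F_A$ with any reading. We claim that whenever $\pi_\xi(v,\vec z)$ holds in $\F_0$ of particular trees, $\HA$ proves that it holds of them in $\F_A$. The proof is by induction on the size of $v$. Take the axiom and the assignment given by Definition~\ref{def:cert}. Of each atom of $\delta$ that holds in $\F_0$, the theory $\HA$ proves that it holds in $\F_A$: for $\pi$-atoms by the induction hypothesis, and for $=$, $\neq$, and $\N$ by computation. As $\delta$ is built from its atoms by $\land$ and $\lor$, the theory $\HA$ proves $\delta$. Lemma~\ref{lem:transfer} then gives the claim.

The claim extends in the same way from atoms to $\dec$-free notions. So if $\Pi(A,c)$ holds in $\M$, then $\HA$ proves that it holds in $\F_A$, and $\HA \vdash A$ by Lemma~\ref{lem:truth}(a).
\end{proof}

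To prove the lemma, we discard the certificates that cannot be relied on, and then show that none has been discarded.

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Define a frame $\F_1$, with the same condition and the same relations $\PR$ as $\F_0$, by recursion on shapes. For $\xi = (x)(\alpha \Rightarrow t \rhd \beta)$, let $\pi_\xi(v,\vec z)$ hold in $\F_1$ iff
\begin{enumerate}[label=(\alph*)]
  \item it holds in $\F_0$, and
  \item in $\F_1$, for every tree $x$ satisfying $\alpha$, the term $t$ secures $\beta$.
\end{enumerate}
By (b), $\F_1$ is reflective. By (a), every $\dec$-free notion that holds in $\F_1$ holds in $\F_0$.

Every internalization axiom is true in $\F_1$, by induction on their generation. Let the axiom come from a derivation $\D$ of $\delta, \alpha \vdash t \rhd \beta$, and let $\delta$ hold in $\F_1$. Then $\delta$ holds in $\F_0$, which gives (a) for the conclusion of the axiom. The internalization axioms used in $\D$ are true in $\F_1$ by the induction hypothesis, so Lemma~\ref{lem:fresh}(ii) gives (b).

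Now suppose that $\pi_\xi(v,\vec z)$ holds in $\F_0$. We show by induction on the size of $v$ that it holds in $\F_1$. Take the axiom and the assignment given by Definition~\ref{def:cert}. By the induction hypothesis, the atoms of $\delta$ that hold in $\F_0$ hold in $\F_1$. So $\delta$ holds in $\F_1$, and since the axiom is true there, so does $\pi_\xi(v,\vec z)$. Hence $\F_0 = \F_1$, and $\F_0$ is reflective.
\end{proof}

\section{Discussion}\label{sec:discussion}

Three matters call for comment: what $\K$ gives up, what the second clause contributes, and how far the results extend.

Some restriction of the naive theory is unavoidable, and $\K$ is not literally the system of Kreisel or of Goodman. It contains Goodman's predicate (Example~\ref{ex:goodman}), a construction deciding it, and reflection for it. It adds assertions that speak of proof conditions directly, and not through a term that computes them. What it gives up is the internalization of sequents that mention $\dec$. This is the restriction one should expect if $\dec$ is the eigenconstant of an existential premiss. A sequent that mentions $\dec$ is then a step within an argument, and not yet a result about a definite construction.

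The restriction does have a consequence. In $\M$, the constant $\dec$ denotes a pure tree, which is also denoted by a closed $\dec$-free term. But $\K$ does not derive (Dec) for any such term, since otherwise Example~\ref{ex:paradox} could be run with that term in place of $\dec$. So the theory can use the fact that some construction recognizes proofs, and cannot establish this of any construction that it exhibits.

The same distinction is known from epistemic arithmetic. Reinhardt~\cite{Reinhardt} showed that one cannot know of a particular machine that it enumerates what is knowable, and Carlson~\cite{Carlson} proved that one can consistently know that some machine does. Our results neither use nor imply Carlson's theorem. The theory $\K$ does not say that every construction is recursive, and Lemma~\ref{lem:fresh} depends on that freedom.

The second clause is what separates proof from realizability. Every construction of $\M$ is a program, and the clauses of Figure~\ref{fig:clauses} differ from those of Kleene's realizability essentially in asking for a certificate. Yet every true $\Pi_1$ sentence is realizable, whereas by Theorem~\ref{thm:B} it has a proof in $\M$ only if it is a theorem of $\HA$. The search for two primes with which we began is a construction of $\M$, and it belongs to a proof only if it comes with a certificate. Nor is the agreement with $\HA$ built into the definition of the model. Certificates record derivations in $\K$, which has no implication, no universal quantifier, and axioms of decidability and reflection that have no counterpart in $\HA$.

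We leave two extensions open. First, the hypotheses $\delta$ of an internalization axiom may say that a construction is a proof, but not that it fails to be one. Our arguments use this positivity, and we do not know how much negative information can be admitted. Second, we have treated first-order logic and arithmetic only. In a second-order version one would like to take species to be constructions that decide proof conditions. Lemma~\ref{lem:decidable} provides such a construction for every formula, but the construction contains $\dec$, so the soundness of comprehension would need a further idea.

\end{document}
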